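# Transposes of bilinear Hörmander symbols by a single dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bényi, Maldonado, Naibo and Torres proved that the bilinear Hörmander classes $BS^m_{\rho,\delta}$, with $0\le\delta\le\rho\le1$ and $\delta<1$, are closed under transposition. They also found the asymptotic expansions of the transposed symbols. We give a short, self-contained proof of both results in the full range. After one dilation, a Peetre-type inequality bounds the whole oscillatory integral at once. There is no splitting into regions and no partition of unity.

## 1. The theorem

Write $w(\xi,\eta)=1+|\xi|+|\eta|$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The class $BS^m_{\rho,\delta}$ consists of the functions $\sigma\in C^\infty(\mathbb R^{3n})$ such that
$$
|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma\sigma(x,\xi,\eta)|\le C_{\alpha\beta\gamma}\,w(\xi,\eta)^{m+\delta|\alpha|-\rho(|\beta|+|\gamma|)}
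$$
for all $\alpha,\beta,\gamma$. The best constants are the *seminorms* of $\sigma$. For Schwartz functions $f,g,h$, with $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, put
$$
T_\sigma(f,g)(x)=\iint\sigma(x,\xi,\eta)\hat f(\xi)\hat g(\eta)e^{ix\cdot(\xi+\eta)}\,d\xi\,d\eta,
\qquad
\Lambda_\sigma(f,g,h)=\int T_\sigma(f,g)\,h\,dx. \tag{1}
$$
Transposes are defined by duality. Thus $T_\sigma^{*1}=T_a$ means that $\Lambda_\sigma(f,g,h)=\Lambda_a(h,g,f)$ for all $f,g,h$, and $T_\sigma^{*2}=T_a$ means that $\Lambda_\sigma(f,g,h)=\Lambda_a(f,h,g)$.

**Theorem.** *Let $m\in\mathbb R$, $0\le\delta\le\rho\le1$, $\delta<1$ and $\sigma\in BS^m_{\rho,\delta}$. For $j=1,2$ there is $\sigma^{*j}\in BS^m_{\rho,\delta}$ with $T_\sigma^{*j}=T_{\sigma^{*j}}$. For every integer $N\ge0$, the remainders*
$$
\sigma^{*1}-\sum_{|\alpha|<N}\frac{i^{|\alpha|}}{\alpha!}\,(\partial_x^\alpha\partial_\xi^\alpha\sigma)(x,-\xi-\eta,\eta),
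\qquad
\sigma^{*2}-\sum_{|\alpha|<N}\frac{i^{|\alpha|}}{\alpha!}\,(\partial_x^\alpha\partial_\eta^\alpha\sigma)(x,\xi,-\xi-\eta)
$$
*belong to $BS^{m-(\rho-\delta)N}_{\rho,\delta}$. Each of their seminorms is bounded by a constant times a finite sum of seminorms of $\sigma$.*

This is Theorems 1 and 2 of Bényi, Maldonado, Naibo and Torres [1], in the arXiv numbering. Here the derivatives are taken before the substitution, which corrects a sign in the statement there (see Remark 1).

### Previous proofs

Bényi and Torres [2] treated $BS^0_{1,0}$ using Peetre's inequality, and showed that $BS^0_{1,1}$ is not closed under transposition. Calculi for other bilinear classes, with no loss in the $x$-derivatives, appear in [3] and [4].

The authors of [1] note that the Peetre argument does not go through for general parameters. Following Kumano-go [5, Ch. 2, Lemma 2.4], they split an oscillatory integral into three frequency regions and estimate each one. They repeat this for the remainder of the expansion.

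One can also deduce the theorem from the linear calculus. The function $\sigma(x,-\xi-\eta,\eta)$ is a linear symbol on $\mathbb R^{2n}\times\mathbb R^{2n}$ that does not depend on the second space variable. On such symbols, the map from right to left symbols is the operator $U_1$ below. This only moves the work into the linear theorem, so the linear proofs belong in the comparison too.

The standard linear proofs that include $\delta=\rho$ are Kumano-go's and the one through Hörmander's Gauss transform theorem [6, §18.4]. Another familiar method improves a crude bound by means of the asymptotic expansion, as in [7, Ch. II], but it needs $\delta<\rho$.

| Proof | Decomposition | What is estimated |
|---|---|---|
| [1] | three regions, twice | six integrals |
| via [5] | three regions | three integrals |
| via [6] | partition of unity in phase space | each piece, its decay off its support, and the sum |
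| this paper | none | one integral |

### What is new

The contribution is the proof of the lemma in Section 2. It shows that the Peetre argument does extend to every $\delta<1$, and it rests on two observations.

1. After a dilation by $w^\delta$, frozen at the point under study, the weight satisfies a two-sided Peetre inequality on the whole space. This follows from the triangle inequality alone.
2. In the dilated variables $(y,z)$, a $y$-derivative costs $\langle z\rangle^\delta$, while a $z$-derivative may cost $\langle z\rangle^{\delta/(1-\delta)}$. The second loss is large when $\delta$ is near $1$. It does no harm, because the number of $z$-derivatives can be fixed before the number of $y$-derivatives is chosen.

The separate ingredients are classical. Local scales go back to Beals and Fefferman [8], and rescaling is routine for semiclassical symbols [9, Ch. 4]. Inequality (6) is an explicit form of the temperance of the $(\delta,\delta)$ metric [6, §§18.4–18.5]. The integration by parts (8), and the use of a parameter to cover the Taylor remainder, are in [5]. I have not found this decomposition-free proof in the bilinear or the linear literature.

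No result about pseudodifferential operators or oscillatory integrals is assumed. The passage to symbols without compact support, for which [1] refers to [2], is included.

## 2. The estimate

For a Schwartz function $c(x,\xi,\eta)$, let $\hat c(z,\xi,\eta)$ be its Fourier transform in $x$. For $c\in C_c^\infty(\mathbb R^{3n})$ and $0\le t\le1$, define
$$
U_tc(x,\xi,\eta)=(2\pi)^{-n}\int e^{ix\cdot z}\,\hat c(z,\xi+tz,\eta)\,dz. \tag{2}
$$
For $t>0$, writing out $\hat c$ gives an integral with compactly supported integrand:
$$
U_tc(x,\xi,\eta)=(2\pi)^{-n}\iint e^{-iy\cdot z}\,c(x+y,\xi+tz,\eta)\,dy\,dz. \tag{3}
$$

**Lemma.** *Let $0\le\delta<1$ and $\mu\in\mathbb R$. Put $M=(|\mu|+2n)/(1-\delta)$, and fix an integer $l$ with $2l(1-\delta)>M+n$. Suppose that $c\in C_c^\infty(\mathbb R^{3n})$ satisfies*
$$
|\partial_x^\alpha\partial_\xi^\beta c|\le w^{\mu+\delta|\alpha|-\delta|\beta|}
\qquad(|\alpha|\le2l,\ |\beta|\le2n). \tag{4}
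$$
*Then $|U_tc|\le Cw^\mu$ for $0<t\le1$, where $C$ depends only on $n,\mu,\delta,l$.*

*Proof.* Fix $x,\xi,\eta,t$, and set
$$
A=w(\xi,\eta),\qquad B=w(\xi+tA^\delta z,\eta),\qquad r=B/A.
$$
The dilation $(y,z)\mapsto(A^{-\delta}y,A^\delta z)$ preserves both $y\cdot z$ and $dy\,dz$. So the integral in (3) equals $\iint e^{-iy\cdot z}\,b\,dy\,dz$, where
$$
b(y,z)=c(x+A^{-\delta}y,\ \xi+tA^\delta z,\ \eta).
$$
For $\alpha,\beta$ as in (4), the chain rule gives
$$
|\partial_y^\alpha\partial_z^\beta b|\le A^{-\delta|\alpha|+\delta|\beta|}B^{\mu+\delta|\alpha|-\delta|\beta|}
=A^\mu\,r^{\mu-\delta|\beta|}\,r^{\delta|\alpha|}. \tag{5}
$$

We have $A,B\ge1$ and, by the triangle inequality, $|A-B|\le A^\delta|z|$. Divide $B\le A+A^\delta|z|$ by $A$, and divide $A\le B+A^\delta|z|$ by $A^\delta B^{1-\delta}$. This gives the Peetre inequalities
$$
r\le1+|z|,\qquad r^{\delta-1}\le r^\delta+|z|\le1+2|z|. \tag{6}
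$$
In particular, $r\le3\langle z\rangle$ and $r^{\pm1}\le(3\langle z\rangle)^{1/(1-\delta)}$. Use the first bound for $r^{\delta|\alpha|}$ and the second for $r^{\mu-\delta|\beta|}$. Then (5) yields
$$
|\partial_y^\alpha\partial_z^\beta b|\le A^\mu(3\langle z\rangle)^{M+2l\delta}
\qquad(|\alpha|\le2l,\ |\beta|\le2n). \tag{7}
$$

Now $(1-\Delta_z)e^{-iy\cdot z}=\langle y\rangle^2e^{-iy\cdot z}$ and $(1-\Delta_y)e^{-iy\cdot z}=\langle z\rangle^2e^{-iy\cdot z}$. Integrating by parts, first in $z$ and then in $y$, we obtain
$$
\iint e^{-iy\cdot z}\,b\,dy\,dz
=\iint e^{-iy\cdot z}\langle z\rangle^{-2l}(1-\Delta_y)^l\Big[\langle y\rangle^{-2n}(1-\Delta_z)^nb\Big]dy\,dz. \tag{8}
$$
Every derivative of $\langle y\rangle^{-2n}$ is $O(\langle y\rangle^{-2n})$. By (7), the integrand on the right therefore has modulus at most
$$
CA^\mu\,\langle y\rangle^{-2n}\langle z\rangle^{M-2l(1-\delta)}.
$$
Both exponents are less than $-n$, so the integral is $O(A^\mu)$. ∎

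## 3. Proof of the theorem

Exchanging $\xi$ with $\eta$ and $f$ with $g$ exchanges the two transposes, so it suffices to treat the first. Put
$$
c(x,\xi,\eta)=\sigma(x,-\xi-\eta,\eta),\qquad L=-i\sum_{\nu=1}^n\partial_{x_\nu}\partial_{\xi_\nu}.
$$
Since $\frac12w(\xi,\eta)\le w(-\xi-\eta,\eta)\le2w(\xi,\eta)$, the chain rule shows that $c\in BS^m_{\rho,\delta}$, with seminorms controlled by those of $\sigma$. By the multinomial formula, the first sum in the theorem is $\sum_{k<N}L^kc/k!$.

In Steps 1 and 2 we assume that $\sigma\in C_c^\infty(\mathbb R^{3n})$, and we set $a=U_1c$.

**Step 1: $a$ is the symbol of the transpose.** By (2),
$$
\hat a(z,\zeta,\eta)=\hat\sigma(z,-z-\zeta-\eta,\eta).
$$
In particular, $a$ is a Schwartz function. For any Schwartz symbol $p$, inserting the Fourier inversion formula for $h$ into (1) gives
$$
\Lambda_p(f,g,h)=(2\pi)^{-n}\iiint\hat p(-\xi-\eta-\zeta,\xi,\eta)\,\hat f(\xi)\hat g(\eta)\hat h(\zeta)\,d\xi\,d\eta\,d\zeta.
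$$
When $z=-\xi-\eta-\zeta$, we have $\hat a(z,\zeta,\eta)=\hat\sigma(z,\xi,\eta)$. Hence
$$
\Lambda_a(h,g,f)=\Lambda_\sigma(f,g,h). \tag{9}
$$

**Step 2: estimates for $a$ and all remainders.** Fourier inversion gives $U_0c=c$. Differentiating (2) under the integral shows that $U_t$ commutes with $\partial_x,\partial_\xi,\partial_\eta$, and that $\partial_tU_tc=U_tLc$.

Let $R_N=a-\sum_{k<N}L^kc/k!$. By Taylor's formula in $t$,
$$
R_0=U_1c,\qquad R_N=\int_0^1\frac{(1-t)^{N-1}}{(N-1)!}\,U_tL^Nc\,dt\quad(N\ge1).
$$
Fix $N,\alpha,\beta,\gamma$, and put
$$
\mu=m-(\rho-\delta)N+\delta|\alpha|-\rho(|\beta|+|\gamma|).
$$
The function $\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma L^Nc$ lies in $BS^\mu_{\rho,\delta}$. Because $\delta\le\rho$, it satisfies (4) up to a factor controlled by finitely many $BS^m_{\rho,\delta}$ seminorms of $\sigma$. The lemma gives
$$
|\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma R_N|\le Kw^\mu, \tag{10}
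$$
where $K$ is the sum of those seminorms times a constant independent of $\sigma$. These are the estimates claimed in the theorem.

**Step 3: general symbols.** Let $\sigma\in BS^m_{\rho,\delta}$. Choose $\chi\in C_c^\infty(\mathbb R^{3n})$ equal to $1$ near the origin. For $j\ge1$, set
$$
\chi_j(x,\xi,\eta)=\chi(x/j,\xi/j,\eta/j),\qquad \sigma_j=\chi_j\sigma.
$$
On the support of $\chi_j$ we have $w\le Cj$. Hence the $\chi_j$ are bounded in $BS^0_{1,0}\subset BS^0_{\rho,\delta}$. By the product rule, the seminorms of $\sigma_j$ are controlled by those of $\sigma$, uniformly in $j$.

By (10) with $N=0$, the corresponding symbols $a_j$ are bounded in $BS^m_{\rho,\delta}$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly, with all derivatives, to a smooth function $a$.

On each compact set, $\sigma_j=\sigma$ for large $j$. So all the pointwise bounds (10) pass to the limit. Identity (9) passes to the limit by dominated convergence in (1), since $|a_j|+|\sigma_j|\le Cw^m$. Thus $\sigma^{*1}=a$ has all the stated properties. ∎

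## 4. Remarks

**1. The sign.** The terms of the first expansion can also be written as
$$
\frac{(-i)^{|\alpha|}}{\alpha!}\,\partial_x^\alpha\partial_\xi^\alpha\big(\sigma(x,-\xi-\eta,\eta)\big).
$$
The arXiv version of [1] prints this expression with $i^{|\alpha|}$ in place of $(-i)^{|\alpha|}$.

To check the sign, take $n=1$ and $\sigma=\xi\sin x\in BS^1_{1,0}$. Up to the common factor $(2\pi)^2$, we have $T_\sigma(f,g)=-if'g\sin x$ and $T_\sigma^{*1}(h,g)=i(hg\sin x)'$. Therefore
$$
\sigma^{*1}=-(\xi+\eta)\sin x+i\cos x=c-i\,\partial_x\partial_\xi c.
$$
With the opposite sign, the remainder for $N=2$ would be $2i\cos x$, which is not in $BS^{-1}_{1,0}$.

**2. Fewer derivatives.** Let $k>n/2$ be an integer, and let $l$ be any integer with $2l(1-\delta)\ge|\mu|+2k$. The lemma remains true if (4) is assumed only for $|\alpha|\le2l$ and $|\beta|\le2k$.

Indeed, put $s=2l-2k\ge0$. The total exponent of $r$ in (5) lies in $[-(1-\delta)s,\,s]$, so (6) bounds (5) by $A^\mu(3\langle z\rangle)^s$. With the exponent $k$ in place of $n$ in (8), the integrand is $O(A^\mu\langle y\rangle^{-2k}\langle z\rangle^{-2k})$.

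**3. Linear and multilinear operators.** In the lemma, $\eta$ is only a parameter. The proof uses only that $w\ge1$ and that $w$ is $1$-Lipschitz in $\xi$. The argument therefore applies to $d$-linear operators for every $d\ge1$. One takes $\eta=(\eta_2,\dots,\eta_d)$ and $w=1+|\xi|+\sum|\eta_\nu|$, and replaces $\xi+\eta$ by $\xi+\sum\eta_\nu$ throughout. The case $d=1$ is the classical transposition theorem for $S^m_{\rho,\delta}$, including $\delta=\rho<1$.
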